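\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{\mathbb{R}}
\newcommand\Lp{\mathcal{L}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\sign}{sign}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title{Construction and Analysis\\of Mirrored Products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Sanyal \& Ziegler proved that the $(\lfloor\frac d2\rfloor-1)$-skeleton of a
high-dimensional cube, or of a product of even polygons, is also the skeleton
of a $d$-polytope. We give a short proof by an induction that takes place
in~$\R^d$: Start with a point, and repeatedly add mirror images.

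The induction maintains one sign rule for the determinants of the edge
directions at a vertex. This rule yields the skeleton, and also the complete
description of the facets in terms of an arbitrary neighborly
$(d-2)$-polytope. No deformed inequality system, projection criterion or Gale
transform is needed.
\end{abstract}

\section{Introduction}

A polytope may share all its low-dimensional faces with a product of much
higher dimension. The main examples are the neighborly cubical polytopes of
Joswig \& Ziegler~\cite{JZ}, which answered a question of Babson, Billera \&
Chan~\cite{BBC}, and Ziegler's $4$-polytopes with the graph of a product of
even polygons~\cite{Z}. Sanyal \& Ziegler~\cite{SZ} found the common
generalization. For $2\le d\le n$ and every neighborly $(d-2)$-polytope $Q$
with $n-1$ ordered vertices in general position, they obtained a $d$-polytope
with the $(\lfloor\frac d2\rfloor-1)$-skeleton of the $n$-cube, or of an
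$n$-dimensional product of even polygons, and they determined its facets
from~$Q$.

The proofs in \cite{JZ,Z,SZ}, and the extension by Matschke, Pfeifle \&
Pilaud \cite[Sect.~3]{MPP}, follow a common plan. One designs a system of
inequalities in $\R^n$ and shows that it defines a combinatorial product. A
Projection Lemma turns the survival of a face in $\R^d$ into a positive
spanning condition in~$\R^{n-d}$. For general $d$, this condition is then
verified by Gale (or oriented matroid) duality.

Here we build the vertices directly in $\R^d$, one factor at a time. We place
the cone over $Q$ in a ``horizontal'' hyperplane. To multiply by an interval,
we tilt the next unused ray of this cone slightly upwards, and reflect
everything built so far \emph{along that ray} in a horizontal mirror. The
linear part of such an oblique reflection fixes all the unused rays. Hence a
vertex and its mirror image are in the same position relative to all the edges
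still to come, and the step can be repeated. This gives neighborly cubical
polytopes (Theorem~\ref{thm:ncp}).

To multiply by an $m$-gon, we use $m-1$ parallel mirrors. The successive
images of a point then form a convex polygon. For even $m$, the direction of
its closing edge does not depend on the point, and the same argument applies
(Theorem~\ref{thm:polygons}). The whole existence proof consists of
Lemmas~\ref{lem:tilt}, \ref{lem:faces}, \ref{lem:interval}
and~\ref{lem:polygon}. It uses only determinants and the basic properties of
faces of polyhedral cones.

The sign rule that drives the induction also lists the facets
(Theorems~\ref{thm:ncpcomb} and~\ref{thm:polycomb}). Thus we recover both the
existence theorems \cite[Thms.~3.2, 4.1]{SZ} and the combinatorial
descriptions \cite[Thms.~3.7, 4.5]{SZ}, for every~$Q$. Finally, running the
same construction with $d=n$ shows that our polytopes are projections of
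deformed products (Proposition~\ref{prop:projection}).

The theorems are due to the authors named above; our contribution is the
proof. The alternating labeling of the edges of a polygon, the auxiliary
polytope $Q$ and its lexicographic triangulations are taken from \cite{Z,SZ}.
For cubical spheres, neighborly simplicial polytopes play a similar role in
the combinatorial inductions of \cite{BBC,JR}. The closest precedent for our
mirror step is \cite[Sect.~2.1]{MPP}, where a single reflection of a cyclic
polytope produces the skeleton of a prism over a simplex. Iterated reflections
occur in the polyhedral surfaces of McMullen, Schulz \& Wills~\cite{MSW} and
in the extended formulations of Kaibel \& Pashkovich~\cite{KP}, whose relation
to deformed cubes is noted in \cite[Sect.~2.1]{KW}. Our Lemma~\ref{lem:tilt}
is the standard lexicographic lifting; compare~\cite{Lee,GP}.

\section{Basics}

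We fix integers $n\ge d\ge2$. For the terminology of polytopes and cones
see~\cite{Lectures}.

\subsection{Colored products}

By a \emph{product} we mean a Cartesian product $\Pi$ of intervals and even
polygons, of dimension at most~$n$. The empty product is a point. An interval
has the vertices $0,1$, and the $m$-gon $C_m$ has the vertices $0,1,\dots,m-1$
in cyclic order.

We distribute the \emph{colors} $0,1,\dots,\dim\Pi-1$ over the factors, from
left to right. An interval takes one color. A polygon takes two colors $j$ and
$j+1$, which alternate along its edges, with $j$ on the edge $\{0,1\}$. Then
every vertex $v$ of $\Pi$ lies on exactly one edge of each color. For a set
$J$ of colors, let $F(v,J)$ be the $|J|$-dimensional face spanned by the edges
at $v$ with colors in~$J$. Let $S(v,w)$ be the set of colors of the smallest
face that contains the vertices $v$ and $w$. Thus
\[
  w\in F(v,J)\quad\Longleftrightarrow\quad S(v,w)\subseteq J .
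\]

\subsection{Lexicographic lists}

Let $Q$ be a configuration of points $b_1,\dots,b_{n-1}\in\R^{d-2}$, any $d-1$
of which are affinely independent. We identify the points with their indices.
The first coordinate $h(x)$ of $x\in\R^d$ is its \emph{height}, and vectors of
height $0$ are \emph{horizontal}. In $\R^d$ put
\[
  e=(1,0,\dots,0),\qquad q_0=0,\qquad q_c=(0,1,b_c)\quad(1\le c\le n-1).
\]
For distinct $c_2,\dots,c_d\ge1$ the orientation
$\chi(c_2,\dots,c_d)=\sign\det(e,q_{c_2},\dots,q_{c_d})$ is nonzero. Sets of
indices are inserted into $\chi$ and into determinants in increasing order. A
set $G$ of $d-2$ points is a \emph{facet} of $Q$ if $\chi(t,G)$ is the same
for all points $t\notin G$. (For $d=2$ the points coincide, and the only facet
is the empty set.)

For $0\le k\le d-2$, we call $Q$ \emph{$k$-neighborly} if every set of at most
$k$ points lies in a facet, and \emph{neighborly} if this holds for
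$k=\lfloor\frac d2\rfloor-1$. The classical example is the \emph{cyclic}
configuration $b_t=(t,t^2,\dots,t^{d-2})$. Indeed, for
$1\le|J|\le\lfloor\frac d2\rfloor-1$ the polynomial $\prod_{c\in J}(t-c)^2$ is
a nonnegative affine function of $b_t$ that vanishes exactly on~$J$.

\begin{dfn}
Let $0\le j\le n$. A list $(g_0,\dots,g_{j-1})$ of vectors in $\R^d$ is
\emph{lexicographic}, with \emph{signs}
$\tau=(\tau_0,\dots,\tau_{j-1})\in\{+,-\}^j$, if after completing it by
$g_c=q_c$ for $j\le c<n$ we have
\begin{equation}\label{eq:lex}
  \sign\det(g_a,g_{c_2},\dots,g_{c_d})\ =\ \tau_a\,\chi(c_2,\dots,c_d)
\end{equation}
for all $a<j$ and all distinct $c_2,\dots,c_d>a$.
\end{dfn}

\begin{lem}[Tilting Lemma]\label{lem:tilt}
Let $g=(g_0,\dots,g_{j-1})$ be lexicographic with signs $\tau$.
\begin{enumerate}
\item[\rm(a)] If $j<n$ and $h(y)\ne0$, then for all large $A$ the list
  $(g,\,Aq_j+y)$ is lexicographic with signs $(\tau,\sign h(y))$.
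\item[\rm(b)] If $L$ is an invertible linear map that fixes all horizontal
  vectors, then $Lg$ is lexicographic with signs $(\sign\det L)\,\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $a<j$, a determinant $D\ne0$ in \eqref{eq:lex} either stays the same
or becomes $AD+\mathrm{const}$. For $a=j$ all other columns are horizontal, so
the determinant is $h(y)\det(e,q_{c_2},\dots,q_{c_d})$.

(b) Since $L$ fixes every $q_c$, all determinants are multiplied by $\det L$.
\end{proof}

\subsection{Models and their faces}

The following definition is our induction hypothesis.

\begin{dfn}
A \emph{model} of a $j$-dimensional product $\Pi$ assigns to each vertex $v$ a
point $x_v\in\R^d$ and a lexicographic list $g(v)=(g_0(v),\dots,g_{j-1}(v))$,
with signs $\tau(v)$, such that for all vertices $v,w$
\begin{equation}\label{eq:cone}
  x_w-x_v\ =\sum_{c\in S(v,w)}\lambda_c\,g_c(v)
  \qquad\text{for some numbers }\lambda_c>0 .
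\end{equation}
\end{dfn}

In particular, $g_c(v)$ is the direction from $x_v$ to its neighbor in
color~$c$. The origin, with the empty list, is a model of the point. In any
model we may assume that $0<h(x_v)<1$ for all $v$: Shrink the point set,
translate it along $e$, and keep the lists.

For $j=n$, a \emph{facet set at $v$} is a set $I$ of $d-1$ colors such that
$\det(g_t(v),g_I(v))$ has the same sign for all colors $t\notin I$.

\begin{lem}[Face Lemma]\label{lem:faces}
For any model of an $n$-dimensional product $\Pi$, the convex hull $P$ of the
points $x_v$ is a $d$-polytope. The map $v\mapsto x_v$ is a bijection onto its
vertices, which identifies the boundary complex of $P$ with a subcomplex
of~$\Pi$. A face $F(v,J)$ belongs to this subcomplex if and only if $J$ lies
in a facet set at $v$.

If $Q$ is $k$-neighborly, then $P$ has the $k$-skeleton of $\Pi$.
\end{lem}

\begin{proof}
Fix $v$ and write $g_c=g_c(v)$. By \eqref{eq:cone}, these vectors generate the
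cone $K$ spanned by $P-x_v$. By \eqref{eq:lex}, any $d$ of them are linearly
independent. So $\dim P=d$, and the facets of $K$ are the simplicial cones
spanned by the facet sets. Every proper face of $K$ is a face of a facet.
Hence the subsets of facet sets are exactly the sets $J=\{c:\ell(g_c)=0\}$,
where $\ell\neq0$ is a linear function whose minimum over $P$ is attained
at~$x_v$. For such $\ell$ and $J$, \eqref{eq:cone} gives
\[
  \ell(x_w)=\ell(x_v)\quad\Longleftrightarrow\quad S(v,w)\subseteq J
  \quad\Longleftrightarrow\quad w\in F(v,J).
\]
Thus the proper faces of $P$ that contain $x_v$ correspond exactly to these
faces $F(v,J)$.

If $G$ is a facet of $Q$, then $\{0\}\cup G$ is a facet set, because
$\det(g_t,g_0,g_G)$ has the sign $-\tau_0\,\chi(t,G)$. In particular
$J=\emptyset$ occurs, so $x_v$ is a vertex and differs from all other~$x_w$.
At each vertex the sets $J$ that occur are closed under taking subsets, so the
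faces that occur form a subcomplex of~$\Pi$. If $Q$ is $k$-neighborly, then
every set of at most $k$ colors lies in some $\{0\}\cup G$, so this subcomplex
contains the $k$-skeleton.
\end{proof}

\section{Neighborly Cubical Polytopes}

It remains to construct models. For an interval factor, one mirror suffices.

\begin{lem}[One mirror]\label{lem:interval}
A model of a product $\Pi$ of dimension $j<n$ yields a model of
$\Pi\times[0,1]$ with the signs $\tau(v,i)=(-1)^i\,(\tau(v),+)$.
\end{lem}

\begin{proof}
Assume that $0<h(x_v)<1$. Let $u=Aq_j+e$, with $A$ so large that all the lists
$(g(v),u)$ are lexicographic. The reflection along $u$ in the hyperplane $h=1$
is the affine involution
\[
  \rho(x)=x+2\,(1-h(x))\,u .
\]
Its linear part $L$ fixes the horizontal vectors and has determinant $-1$. Put
\[
  x_{(v,0)}=x_v,\quad g(v,0)=(g(v),u),\qquad
  x_{(v,1)}=\rho(x_v),\quad g(v,1)=L\,g(v,0).
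\]
By Lemma~\ref{lem:tilt}, the lists are lexicographic with the stated signs.
Condition \eqref{eq:cone} holds at $(v,0)$, since $x_{(w,1)}-x_{(w,0)}$ is a
positive multiple of $u$ for every~$w$. Applying $\rho$ gives it at $(v,1)$.
\end{proof}

\begin{thm}[Joswig \& Ziegler \cite{JZ}; {\cite[Thm.~3.2]{SZ}}]\label{thm:ncp}
Let $2\le d\le n$. Every neighborly $Q$ gives rise to a cubical $d$-polytope
that shares its $(\lfloor\frac d2\rfloor-1)$-skeleton with the $n$-cube.
\end{thm}

\begin{proof}
Start with a point, apply Lemma~\ref{lem:interval} $n$ times, and use
Lemma~\ref{lem:faces}. The polytope is cubical because its boundary complex is
isomorphic to a subcomplex of the cube.
\end{proof}

\subsection{Combinatorial description}

For $1\le p\le n-d+1$, let $\Lp_p(Q)$ be the simplicial complex whose facets
are the following sets $\{a\}\cup G$ of $d-1$ colors, where $a$ denotes the
smallest element:
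\begin{enumerate}
\item[(i)] $a=0$, and $G$ is a facet of $Q$;
\item[(ii)] $1\le a<p$, and the hyperplane $\aff G$ separates $a$ from all
  points $t>a$, $t\notin G$;
\item[(iii)] $a=p$, and all points $t>a$, $t\notin G$, lie on the same side of
  $\aff G$ as $a$.
\end{enumerate}
The simplices (ii) are those created by \emph{pushing} the points
$1,\dots,p-1$ in turn, and the simplices (iii) are those created by then
\emph{pulling}~$p$. Together they form the $p$-th lexicographic triangulation
of~$Q$, and (i) adds the cone over its boundary. So $\Lp_p(Q)$ is the boundary
complex of the \emph{$p$-th lexicographic pyramid} of \cite[Def.~3.6]{SZ}.

\begin{lem}\label{lem:figure}
In a model of an $n$-dimensional product, let $v$ be a vertex with signs
$\tau$, and put $\sigma_c=-\tau_{c-1}\tau_c$ for $1\le c<n$. Then the facet
sets at $v$ are the facets of $\Lp_p(Q)$, where
\begin{equation}\label{eq:p}
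  p\ =\ p(\sigma)\ =\ \min\bigl(\{c:\sigma_c=+\}\cup\{n-d+1\}\bigr).
\end{equation}
\end{lem}

\begin{proof}
Let $I=\{a\}\cup G$ be a set of $d-1$ colors with smallest element $a$; then
$a\le n-d+1$. For $t\notin I$, rule \eqref{eq:lex} gives
\[
  \sign\det(g_t,g_a,g_G)\ =\
  \begin{cases}
    \phantom{-}\tau_t\,\chi(a,G)&\text{if }t<a,\\
    -\tau_a\,\chi(t,G)&\text{if }t>a.
  \end{cases}
\]
For $a=0$ these signs agree exactly in case (i). For $a\ge1$, the signs in the
first line agree if and only if $\tau_0=\dots=\tau_{a-1}$, that is, $a\le p$.
Those in the second line agree with them if and only if
$\chi(t,G)=-\tau_0\tau_a\,\chi(a,G)$ for all $t>a$, $t\notin G$. This is (ii)
for $a<p$, and (iii) for $a=p\le n-d$. For $a=p=n-d+1$ there is no such $t$,
and (iii) holds trivially.
\end{proof}

Label the vertices of the cube by sign vectors, with $-$ for $0$ and $+$
for~$1$.

\begin{thm}[{\cite[Thm.~3.7]{SZ}}]\label{thm:ncpcomb}
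In the polytope of Theorem~\ref{thm:ncp}, the vertex figure at the vertex $v$
with label $\sigma\in\{+,-\}^n$ has the boundary complex $\Lp_{p(\sigma)}(Q)$.
The facets that contain $v$ are the faces $F(v,I)$, where $I$ is a facet of
this complex.\footnote{The arXiv version of \cite{SZ} prints the cut-off in
\eqref{eq:p} as $n-d-1$, which would give $p=0$ for $n=d+1$. We use the sign
convention of its Theorem~3.7 throughout; its Theorem~4.5 has $-$ in place
of~$+$.}
\end{thm}

\begin{proof}
If $v$ has the entry $i$ in the factor of color $j$, then the step for this
factor sets $\tau_j=(-1)^i$. The next step appends $\tau_{j+1}=+$, and from
then on these two signs are only reversed together. So
$-\tau_j\tau_{j+1}=-(-1)^i$ is the entry $\sigma_{j+1}$ of the label. Now apply
Lemmas~\ref{lem:figure} and~\ref{lem:faces}.
\end{proof}

\subsection{The cyclic case}

For the cyclic configuration, $\aff G$ is given by the polynomial
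$\prod_{c\in G}(t-c)$. So it separates $a$ from $t>a$ exactly if
$N(t)=\#\{c\in G:c<t\}$ is odd. This turns Lemma~\ref{lem:figure} into the
cubical Gale evenness criterion of~\cite{JZ}.

\begin{cor}\label{cor:gale}
Let $Q$ be cyclic, and let $p$ be as in \eqref{eq:p}. A set $\{a\}\cup G$ of
$d-1$ colors with smallest element $a$ is a facet set if and only if $a\le p$
and the numbers $N(t)$, for $t>a$ and $t\notin G$, are all of equal parity if
$a=0$, all odd if $0<a<p$, and all even if $a=p$.\qed
\end{cor}

\section{Mirrored Products of Polygons}

Let $m\ge4$ be even. For a vertex $i$ of $C_m$, put $\kappa_i=+$ if
$i\in\{0,m-1\}$, and $\kappa_i=-$ otherwise.

\begin{lem}[Parallel mirrors]\label{lem:polygon}
A model of a product $\Pi$ of dimension $j\le n-2$ yields a model of
$\Pi\times C_m$ with the signs $\tau(v,i)=(-1)^i\,(\tau(v),+,\kappa_i)$.
\end{lem}

\begin{proof}
Assume that $0<h(x_v)<1$. For numbers $A,B>0$, to be chosen below, put
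\[
  u=Aq_j+e,\qquad z=Bq_{j+1},\qquad u_i=u+(i-1)z .
\]
Let $\rho_i(x)=x+2\,(i-h(x))\,u_i$ be the reflection along $u_i$ in the
hyperplane $h=i$. With $T_0=\mathrm{id}$ and $T_i=\rho_i\circ T_{i-1}$, the new
points are
\[
  x_{(v,i)}=T_i\,x_v\qquad(0\le i\le m-1).
\]

\emph{The images of one point.} Let $x$ have height $s\in(0,1)$. Then $T_ix$
has height $i+s$ for even $i$, and $i+1-s$ for odd~$i$. Hence
\[
  T_ix-T_{i-1}x=\mu_iu_i,\qquad\text{where }
  \mu_i=\begin{cases}2(1-s)&\text{for odd }i,\\ 2s&\text{for even }i.\end{cases}
\]
Since $m$ is even, $\mu_i=\mu_{m-i}$. Also $u_i+u_{m-i}=2u_{m/2}$. So
$T_{m-1}x-x=\sum_{i=1}^{m-1}\mu_iu_i$ is a positive multiple of~$u_{m/2}$. In
the plane with basis $u,z$, the vectors $u_i$ have strictly increasing slopes.
Therefore $T_0x,\dots,T_{m-1}x$ are the consecutive vertices of a convex
$m$-gon \emph{whose edge directions do not depend on~$x$}.

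\emph{The edge directions.} The linear part $L_i$ of $T_i$ fixes the
horizontal vectors and has determinant $(-1)^i$. The linear part of $\rho_i$
sends $u_i$ to $-u_i$, and $-u_{i-1}$ to $u_{i+1}$. By induction,
\[
  \bigl(L_iu,\ L_i(z-u)\bigr)\ =\
  \begin{cases}(u_{i+1},\,-u_i)&\text{for even }i,\\
               (-u_i,\,u_{i+1})&\text{for odd }i.\end{cases}
\]
Moreover, $L_0u_{m/2}=u_{m/2}$ and
$L_{m-1}u_{m/2}=-u_{m-1}+(\frac m2-1)z=-u_{m/2}$. So the edges of colors $j$
and $j+1$ leave the vertex $T_ix$ in the directions $L_iu$ and $L_iy_i$, where
\[
  y_i=\begin{cases}u_{m/2}=(\tfrac m2-1)z+u&\text{for }i\in\{0,m-1\},\\
                   z-u&\text{otherwise.}\end{cases}
\]

\emph{The model.} Put $g(v,i)=L_i\,(g(v),u,y_i)$. Choose first $A$ and then
$B$ large. By two applications of Lemma~\ref{lem:tilt}(a) and one of
Lemma~\ref{lem:tilt}(b), all these lists are lexicographic with the stated
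signs. Finally,
\[
  x_{(w,i')}-x_{(v,i)}\ =\ L_i(x_w-x_v)\ +\ (T_{i'}x_w-T_ix_w).
\]
The first summand is a strictly positive combination of the $L_ig_c(v)$ with
$c\in S(v,w)$. The second is zero, an edge, or a diagonal of the $m$-gon of
images of $x_w$, starting at its $i$-th vertex. Accordingly it is a strictly
positive combination of none, the appropriate one, or both of $L_iu$ and
$L_iy_i$. This is~\eqref{eq:cone}.
\end{proof}

Starting from a point, Lemmas~\ref{lem:interval} and~\ref{lem:polygon} give a
model of any $n$-dimensional product $\Pi$. We call the convex hull of its
points the \emph{mirrored product} $P(\Pi,Q)$. Lemma~\ref{lem:faces} now yields
the main theorem.

\begin{thm}[Sanyal \& Ziegler {\cite[Thm.~4.1]{SZ}}]\label{thm:polygons}
Let $\Pi$ be an $n$-dimensional product of intervals and even polygons of
arbitrary sizes, and let $2\le d\le n$. For every neighborly $Q$, the mirrored
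product $P(\Pi,Q)$ is a $d$-polytope that shares its
$(\lfloor\frac d2\rfloor-1)$-skeleton with~$\Pi$.\qed
\end{thm}

To describe the facets, we give each vertex $v$ of $\Pi$ a label
$\Phi(v)\in\{+,-\}^n$. An interval contributes one sign as before. The vertex
$i$ of a polygon contributes the pair $(-\kappa_i,\,-(-1)^i\kappa_i)$:
\[
\begin{array}{c|c|c|c}
  i=0 & i\text{ odd},\ i<m-1 & i\text{ even},\ i>0 & i=m-1\\ \hline
  (-,-) & (+,-) & (+,+) & (-,+)
\end{array}
\]
This is the folding map of \cite[Sect.~4]{SZ}.

\begin{thm}[{\cite[Thm.~4.5]{SZ}}]\label{thm:polycomb}
The vertex figure of $P(\Pi,Q)$ at $v$ has the boundary complex $\Lp_p(Q)$,
where $p=p(\Phi(v))$. The facets that contain $v$ are the faces $F(v,I)$, where
$I$ is a facet of this complex. For cyclic $Q$ they are given by
Corollary~\ref{cor:gale}.
\end{thm}

\begin{proof}
The step for a polygon with colors $j,j+1$ sets $\tau_j=(-1)^i$ and
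$\tau_{j+1}=(-1)^i\kappa_i$, and the next step, if there is one, appends
$\tau_{j+2}=+$. As in the proof of Theorem~\ref{thm:ncpcomb}, it follows that
$-\tau_{c-1}\tau_c=\Phi(v)_c$ for $1\le c<n$. Apply Lemmas~\ref{lem:figure}
and~\ref{lem:faces}.
\end{proof}

For example, let $d=4$ and let $Q$ be a convex polygon in cyclic order. Then
every pair $\{j,j+1\}$ lies in a facet set of type~(i), so all copies of the
polygon factors are $2$-faces of $P(\Pi,Q)$. This is the property behind the
$4$-polytopes of fatness $9-\varepsilon$ in~\cite{Z}.

We close by recovering the projection. A face $F$ of a polytope $\hat P$ is
\emph{strictly preserved} by a linear map $\pi$ if $\pi(F)$ is a face of
$\pi(\hat P)$ that has the combinatorial type of $F$ and whose preimage in
$\hat P$ is~$F$.

\begin{prop}\label{prop:projection}
If the constants in each step are large enough, then $P(\Pi,Q)$ is a linear
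image of an iterated deformed product $\hat P\subset\R^n$ that is
combinatorially equivalent to~$\Pi$. All its nonempty proper faces are images
of strictly preserved faces.
\end{prop}

\begin{proof}
Run the construction simultaneously for $Q$ in $\R^d$ and for an
$(n-2)$-simplex $\hat Q$ in~$\R^n$. Use the same shrinking factors and
translations, and the same constants $A,B$, large enough for both. Let
$\hat P=P(\Pi,\hat Q)$. In $\R^n$ every set of $n-1$ colors is a facet set, so
$\hat P$ is combinatorially equivalent to $\Pi$ by Lemma~\ref{lem:faces}.

The vectors $\hat e,\hat q_1,\dots,\hat q_{n-1}$ form a basis of $\R^n$. So
each step attaches intervals or polygons in directions independent of all
earlier ones. These have fixed edge directions, and their vertices, relative
to the base point, depend affinely on its height. This is a deformed product
in the sense of Amenta \& Ziegler~\cite{AZ}.

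The linear map $\pi$ with $\hat e\mapsto e$ and $\hat q_c\mapsto q_c$ preserves
heights. Hence $\pi\circ\hat\rho=\rho\circ\pi$ for corresponding reflections,
and $\pi(\hat x_v)=x_v$ for all~$v$. Thus the preimage of a face of $P(\Pi,Q)$
is the face of $\hat P$ with the same vertex labels. For a proper face, both
have the combinatorial type of the corresponding face of~$\Pi$.
\end{proof}

\end{document}
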